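\documentclass[12pt,notitlepage]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\newcommand{\thalf}{\tfrac12}
\newcommand{\sumstar}{\sideset{}{^*}\sum}
\newcommand{\leg}[2]{\left(\frac{#1}{#2}\right)}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}
\title[A short proof of the first moment formula]{A short proof of the first moment formula for quadratic Dirichlet $L$-functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the asymptotic formula, with error term $O(X^{1/2+\varepsilon})$, for the smoothed sum of $L(\frac12,\chi_{8d})$ over odd squarefree $d$. A product of two zeta functions, used as the weight in the approximate functional equation, absorbs the squarefree condition. The P\'olya--Vinogradov inequality then finishes the argument.
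\end{abstract}

\maketitle

\section{Introduction}
Primitive quadratic characters are indexed by squarefree numbers, and much of the work in computing moments of their $L$-functions goes into this restriction. For the first moment, that work can be avoided by a suitable choice of weight in the approximate functional equation. We use this to reprove the following theorem, stated in this form by Young \cite{Young}. A star indicates a sum over positive odd squarefree integers.

\begin{theorem}
\label{thm:main}
For every smooth, compactly supported $\Phi:(0,\infty)\to\mathbb R$ there is a polynomial $P$ of degree at most one such that, for all $X\ge1$ and $\varepsilon>0$,
\begin{equation}
\sumstar_{d} L(\thalf,\chi_{8d})\,\Phi\leg{d}{X}=XP(\log X)+O_{\Phi,\varepsilon}(X^{1/2+\varepsilon}).
\end{equation}
\end{theorem}

The unsmoothed moment was evaluated by Jutila \cite{Jutila} with error $O(X^{3/4+\varepsilon})$. The exponent $1/2$ for smooth weights is implicit in the work of Goldfeld and Hoffstein \cite{GH} on Eisenstein series of half-integral weight. Young's proof combines Soundararajan's Poisson summation formula \cite{Sound} with a recursion on twisted moments and an exact cancellation among secondary terms. Gao and Zhao \cite{GZ1} gave another proof. They evaluate a twisted moment over all odd $d$, using Gauss sums and double Dirichlet series, and then sieve.

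The closest work to ours is that of \v Cech, who studies the series $A(s,w)=\sum^*_d L(s,\chi_{8d})d^{-w}$ directly. He recovers Theorem \ref{thm:main}, and conditionally finds a secondary term of size about $X^{1/3}$. We rely on the account of this work in \cite[\S1]{Cech} and on its adaptation to $\mathbb Q(i)$ in \cite{GZ2}. The method first continues $(w-1)\zeta(2w)A(s,w)$ to the region $\re w>0$, $\re(s+w)>3/2$, with the help of mean value bounds from the quadratic large sieve (see \cite{HB} and \cite[\S3.1]{GZ2}). The functional equation reflects this region. Bochner's tube theorem then gives a continuation to the convex hull, as in \cite{DGH}, and a further result on tube domains carries the growth estimates along. These steps already yield Theorem \ref{thm:main}, and they form the shortest earlier route that we know.

Our proof shares its starting point with that method. The Euler product \eqref{eq:euler} and the symmetric factor $\zeta(2w)\zeta(2s+2w-1)$ both occur there; compare also \cite{Blomer}. What we add is to take this factor as the weight in the approximate functional equation of each individual $L$-function. The resulting identity \eqref{eq:key} gives the continuation of $A(\frac12,w)$, the bound on the order of its pole, and its growth, all from one absolutely convergent integral. Thus we need neither the theory of several complex variables nor any mean value theorem. There is also no sieve, dual sum or recursion. The only results quoted about characters are the functional equation and the P\'olya--Vinogradov inequality.

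The reason for the choice is as follows. Averaging the approximate functional equation against $d^{-w}$ produces an integral over $s$ with $\zeta(2w-s)$ in the denominator. This denominator comes from the squarefree condition, and its zeros stand in the way of moving $w$ to the left. The weight has to be even in $s$, but it may depend on $w$, so we put $\zeta(2w-s)\zeta(2w+s)$ into it. The first factor cancels the denominator, and the second is bounded on the contour. At the end we divide only by the value $\zeta(2w)^2$ at $s=0$, which is harmless for $\re w>1/2$. Giving the weight zeros at finitely many unwanted poles is a familiar device (see \cite[Remark 2.2]{Young}); here it is applied to all the zeros of $\zeta(2w-s)$ at once.

Sections \ref{sec:prelim} and \ref{sec:proof} contain the whole proof of Theorem \ref{thm:main}. Section \ref{sec:twist} is a supplement. It determines $P$, and shows that the same argument gives the twisted and shifted formula that is also proved in \cite{Young}.

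\section{Preliminaries}
\label{sec:prelim}
Let $d$ be positive, odd and squarefree. The Kronecker symbol $\chi_{8d}=\leg{8d}{\cdot}$ is then a real, even, primitive character modulo $8d$. Put
\begin{equation}
g(s)=\leg{8}{\pi}^{s/2}\Gamma\left(\frac14+\frac s2\right),
\qquad
\Lambda_d(s)=g(s)\,d^{s/2}L(\thalf+s,\chi_{8d}).
\end{equation}
The functional equation \cite[Chapter 9]{Davenport} says that $\Lambda_d$ is entire and even. By Stirling's formula and the polynomial growth of $L(s,\chi_{8d})$, both $g(s)$ and $\Lambda_d(s)$ decay exponentially as $|\im s|\to\infty$ in any fixed vertical strip.

\subsection{Approximate functional equation}
We use it in integral form.

\begin{lemma}
\label{lem:afe}
Let $c>0$, and suppose that $G$ is even, holomorphic and of at most polynomial growth on the strip $|\re s|\le c$. Then
\begin{equation}
G(0)\Lambda_d(0)=\frac1{\pi i}\int_{(c)}G(s)\Lambda_d(s)\frac{ds}{s}.
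\end{equation}
\end{lemma}

\begin{proof}
The integral over $\re s=c$ minus the integral over $\re s=-c$ is $2\pi i\,G(0)\Lambda_d(0)$. The substitution $s\mapsto-s$ shows that the second integral is the negative of the first.
\end{proof}

\subsection{Summing over $d$}
Let $\psi$ be a Dirichlet character modulo $q\ge2$, not necessarily primitive. Set $\kappa=\phi(q)/q$ if $\psi$ is principal, and $\kappa=0$ otherwise. Then, for $x\ge1$,
\[
\Delta(x):=\sum_{m\le x}\psi(m)-\kappa x\ll\sqrt q\log q.
\]
For nonprincipal $\psi$ this is the P\'olya--Vinogradov inequality \cite[Chapter 23]{Davenport}. For principal $\psi$, inclusion--exclusion bounds $|\Delta(x)|$ by the number of divisors of $q$, which is at most $2\sqrt q$. Partial summation gives
\begin{equation}
\label{eq:L}
L(z,\psi)-\frac{\kappa z}{z-1}=z\int_1^\infty\frac{\Delta(x)}{x^{z+1}}\,dx\ll\frac{|z|}{\re z}\sqrt q\log q
\qquad(\re z>0),
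\end{equation}
and the integral is holomorphic in this half-plane.

For odd $n\ge1$ and $\re z>1$, define
\begin{equation}
\label{eq:H}
H_n(z)=K(z)\sumstar_d\frac{\chi_{8d}(n)}{d^z},
\qquad\text{where}\quad K(z)=(z-1)\zeta(2z).
\end{equation}

\begin{lemma}
\label{lem:H}
The function $H_n$ extends holomorphically to $\re z>0$. For every $\delta>0$,
\begin{equation}
H_n(z)\ll_\delta n^{1/2+\delta}|z|^2\qquad(\re z\ge\delta).
\end{equation}
\end{lemma}

\begin{proof}
Let $\psi$ be the character modulo $2n$ with $\psi(m)=\leg mn$ for odd $m$, so that $\chi_{8d}(n)=\leg2n\psi(d)$. For $\re z>1$ we have
\[
\sumstar_d\frac{\psi(d)}{d^z}=\prod_{p\nmid2n}(1+\psi(p)p^{-z})=\prod_{p\nmid2n}\frac{1-p^{-2z}}{1-\psi(p)p^{-z}},
\]
and therefore
\begin{equation}
\label{eq:euler}
H_n(z)=\leg2n(z-1)L(z,\psi)\prod_{p\mid2n}(1-p^{-2z})^{-1}.
\end{equation}
By \eqref{eq:L}, the right side is holomorphic for $\re z>0$. If $\re z\ge\delta$, then \eqref{eq:L} also gives $(z-1)L(z,\psi)\ll_\delta|z|^2\sqrt n\log2n$. The finite product is then $O_\delta(n^{\delta/2})$, because $(1-p^{-2\delta})^{-1}\le p^{\delta/2}$ for all but finitely many $p$.
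\end{proof}

\section{Computing the first moment}
\label{sec:proof}
From now on fix $0<\delta\le1/20$ and put $c=1+2\delta$. Implied constants may depend on $\delta$ and $\Phi$. By \eqref{eq:L}, the series
\[
Z(w)=\sumstar_d\frac{L(\frac12,\chi_{8d})}{d^w}
\]
converges absolutely for $\re w>3/2$.

\subsection{Choosing the weight}

\begin{proposition}
\label{prop:Z}
The function $K(w)^2Z(w)$ extends holomorphically to $\re w>\frac12+2\delta$, and is $O(|w|^3)$ there.
\end{proposition}

\begin{proof}
First suppose that $\re w>3$, and take
\begin{equation}
\label{eq:G}
G(s)=K(w+\tfrac s2)\,K(w-\tfrac s2).
\end{equation}
This function is even. For $|\re s|\le c$ both arguments have real part greater than $2$, so Lemma \ref{lem:afe} applies. Expanding $L(\frac12+s,\chi_{8d})$ as a Dirichlet series on $\re s=c$, we get
\[
\Gamma(\tfrac14)K(w)^2L(\thalf,\chi_{8d})
=\frac1{\pi i}\int_{(c)}g(s)G(s)\,d^{s/2}\sum_{n\text{ odd}}\frac{\chi_{8d}(n)}{n^{1/2+s}}\,\frac{ds}s.
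\]
Multiply by $d^{-w}$ and sum over $d$. The two sums and the integral converge absolutely together, so \eqref{eq:H} gives
\begin{equation}
\label{eq:key}
\Gamma(\tfrac14)K(w)^2Z(w)
=\frac1{\pi i}\int_{(c)}g(s)K(w+\tfrac s2)\sum_{n\text{ odd}}\frac{H_n(w-\frac s2)}{n^{1/2+s}}\,\frac{ds}s.
\end{equation}

Now consider the right side for $\re w>\frac12+2\delta$. On the contour we have $\re(w+\frac s2)>1$, so $K(w+\frac s2)$ is holomorphic in $w$ and is $O(|w|+|s|)$. We also have $\re(w-\frac s2)>\delta$. By Lemma \ref{lem:H}, each $H_n(w-\frac s2)$ is holomorphic in $w$, and
\begin{equation}
\label{eq:sum}
\sum_{n\text{ odd}}\left|\frac{H_n(w-\frac s2)}{n^{1/2+s}}\right|
\ll(|w|+|s|)^2\sum_{n\ge1}\frac{n^{1/2+\delta}}{n^{3/2+2\delta}}\ll(|w|+|s|)^2.
\end{equation}
Since $g$ decays exponentially, the right side of \eqref{eq:key} converges locally uniformly in this half-plane and is $O(|w|^3)$. It is the required continuation.
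\end{proof}

\subsection{Proving Theorem \ref{thm:main}}
The Mellin transform $\widetilde\Phi(w)=\int_0^\infty\Phi(x)x^{w-1}dx$ is entire and decays faster than any power of $|w|$ in vertical strips. By Mellin inversion,
\[
\sumstar_dL(\thalf,\chi_{8d})\,\Phi\leg dX=\frac1{2\pi i}\int_{(4)}Z(w)\widetilde\Phi(w)X^w\,dw.
\]
For $\re w>\frac12+2\delta$, the Euler product gives $|1/\zeta(2w)|\le\zeta(1+4\delta)$. Hence, by Proposition \ref{prop:Z}, the function $(w-1)^2Z(w)$ is holomorphic and $O(|w|^3)$ in this half-plane.

Move the contour to $\re w=\frac12+3\delta$. The only possible pole is at $w=1$ and has order at most two. Its residue is therefore $XP(\log X)$, where $P$ has degree at most one and depends only on $\Phi$. The new integral is $O(X^{1/2+3\delta})$. Taking $3\delta\le\varepsilon$ proves the theorem. \qed

\section{Twisting and shifting the moment}
\label{sec:twist}
For $l$ positive, odd and squarefree, let
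\[
M(\alpha,l)=\sumstar_d\chi_{8d}(l)L(\thalf+\alpha,\chi_{8d})\,\Phi\leg dX.
\]
For $\re\alpha>0$, put
\begin{equation}
\label{eq:R}
R_l(\alpha)=\frac{l^{-1/2-\alpha}}{\zeta(2)}\sum_{m\text{ odd}}\frac1{m^{1+2\alpha}}\prod_{p\mid2lm}\frac p{p+1}.
\end{equation}
Comparing Euler factors gives
\[
R_l(\alpha)=\frac{4(1-2^{-1-2\alpha})\zeta(1+2\alpha)}{\pi^2\,l^{1/2+\alpha}}
\prod_{p\mid l}\frac p{p+1}\prod_{p\nmid2l}\left(1-\frac{p^{-1-2\alpha}}{p+1}\right).
\]
Thus $R_l$ is holomorphic for $\re\alpha>-\frac12$, apart from a simple pole at $0$.

\begin{theorem}
\label{thm:twist}
Uniformly for $X\ge1$, odd squarefree $l\ge1$ and $|\re\alpha|\le1/10$,
\begin{multline}
\label{eq:twist}
M(\alpha,l)=R_l(\alpha)\widetilde\Phi(1)X+\frac{g(-\alpha)}{g(\alpha)}R_l(-\alpha)\widetilde\Phi(1-\alpha)X^{1-\alpha}\\
+O_{\Phi,\varepsilon}\left((1+|\alpha|)^4X^{|\re\alpha|}(lX)^{1/2+\varepsilon}\right).
\end{multline}
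At $\alpha=0$ the poles of the two main terms cancel, and their sum is understood as a limit.
\end{theorem}

For $|\re\alpha|\ll1/\log X$ and $|\im\alpha|\ll(\log X)^2$, this is the formula stated as Conjecture 3.3 in \cite{Young} and proved there. The case $l=1$, $\alpha=0$ determines $P$. In particular, the coefficient of $\log X$ in $P(\log X)$ is
\[
\frac{\widetilde\Phi(1)}{\pi^2}\prod_{p>2}\left(1-\frac1{p(p+1)}\right).
\]

\subsection{Continuing the series}
For $|\re\alpha|<c$ and $\re w>3$, set
\[
E(\alpha,w)=K(w+\tfrac\alpha2)K(w-\tfrac\alpha2)\sumstar_d\frac{\chi_{8d}(l)\Lambda_d(\alpha)}{d^w}.
\]
This is even in $\alpha$, and the series converges absolutely by \eqref{eq:L} and the evenness of $\Lambda_d$. Also set
\[
I(s,w)=g(s)K(w+\tfrac s2)\sum_{n\text{ odd}}\frac{H_{ln}(w-\frac s2)}{n^{1/2+s}}.
\]
By Lemma \ref{lem:H}, this series converges locally uniformly for $\re s>1$ and $\re(w-\frac s2)>0$.

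Repeat the proof of Lemma \ref{lem:afe} with $e^{(s-\alpha)^2}/(s-\alpha)$ in place of $1/s$, using the same weight \eqref{eq:G}. Summing against $\chi_{8d}(l)d^{-w}$ gives the analogue of \eqref{eq:key}:
\begin{equation}
\label{eq:E}
E(\alpha,w)=\frac1{2\pi i}\int_{(c)}I(s,w)\left(\frac{e^{(s-\alpha)^2}}{s-\alpha}+\frac{e^{(s+\alpha)^2}}{s+\alpha}\right)ds.
\end{equation}
As in \eqref{eq:sum}, for $\re s=c$ and $\re w>\frac12+2\delta$ we have
\[
I(s,w)\ll l^{1/2+\delta}|g(s)|(|w|+|s|)^3.
\]
So \eqref{eq:E} continues $E$ holomorphically to $|\re\alpha|<c$, $\re w>\frac12+2\delta$, and it remains even in $\alpha$.

If $|\re\alpha|\le1/10$ and $\re s=c$, Stirling's formula gives $g(s)/g(\alpha)\ll(1+|\alpha|)e^{|s\pm\alpha|}$ for either sign. The Gaussian factors in \eqref{eq:E} then show that
\begin{equation}
\label{eq:Ebound}
\frac{E(\alpha,w)}{g(\alpha)}\ll l^{1/2+\delta}(1+|\alpha|)(|w|+|\alpha|)^3
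\qquad(\re w>\thalf+2\delta).
\end{equation}

\subsection{Evaluating $E$ at the poles}
Suppose first that $1<\re\alpha<c$. Expanding the $L$-functions as Dirichlet series shows that $E(\alpha,w)=I(\alpha,w)$ for $\re w>3$. By continuation in $w$, the same holds for $\re w>\frac12+2\delta$.

We take $w=1+\frac\alpha2$. By \eqref{eq:euler}, $H_{ln}(1)$ vanishes unless the character attached to $ln$ is principal, that is, unless $n=lm^2$. In that case $H_{ln}(1)=\prod_{p\mid2lm}p/(p+1)$. Comparison with \eqref{eq:R} gives
\begin{equation}
\label{eq:res}
E(\alpha,1+\tfrac\alpha2)=\zeta(2)K(1+\alpha)g(\alpha)R_l(\alpha).
\end{equation}
Both sides are holomorphic for $-\frac12<\re\alpha<c$, the left side by \eqref{eq:E}. Hence \eqref{eq:res} holds throughout this strip.

\subsection{Proving Theorem \ref{thm:twist}}
Let $|\re\alpha|\le1/10$ and $\alpha\ne0$. Mellin inversion gives
\[
M(\alpha,l)=\frac1{2\pi i}\int_{(4)}\frac{E(\alpha,z+\frac\alpha2)}{g(\alpha)K(z)K(z+\alpha)}\,\widetilde\Phi(z)X^z\,dz.
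\]
Move the contour to $\re z=\frac12+|\re\alpha|+3\delta$. The functions $1/\zeta(2z)$ and $1/\zeta(2z+2\alpha)$ stay bounded, so the only possible poles are simple ones at $z=1$ and $z=1-\alpha$. By \eqref{eq:res}, the residue at $z=1$ is the first main term of \eqref{eq:twist}. Since $E(\alpha,1-\frac\alpha2)=E(-\alpha,1-\frac\alpha2)$, the same identity at $-\alpha$ shows that the residue at $z=1-\alpha$ is the second.

On the new line, $|z-1|$ and $|z+\alpha-1|$ are at least $3/20$. By \eqref{eq:Ebound}, the remaining integral is therefore
\[
\ll(1+|\alpha|)^4\,l^{1/2+\delta}X^{1/2+|\re\alpha|+3\delta}.
\]
This proves \eqref{eq:twist} for $\alpha\ne0$. The bound is uniform in $\alpha$, so the case $\alpha=0$ follows by continuity. \qed

\end{document}
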